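\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[Hodge classes on varieties of generalized Kummer type]
{Hodge classes on varieties of generalized Kummer type via Clifford multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

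\begin{document}

\begin{abstract}
Floccari and Varesco proved that, on a projective hyper-K\"ahler manifold of
generalized Kummer type, every Hodge class which is a polynomial in classes of
degree $2$ is algebraic. We give a short proof. The cycles are built from
divisors and from one K\"unneth component of the second Chern class of a sheaf
constructed by Markman.
\end{abstract}

\maketitle

\section{Introduction}

A first test for the Hodge conjecture on a hyper-K\"ahler variety is the
subalgebra generated by its second cohomology. Besides products of divisors,
this algebra contains the class dual to the Beauville--Bogomolov form, and it
may acquire further Hodge classes when the transcendental cohomology has extra
endomorphisms. We consider varieties of $\Kum^n$-type, that is, deformations of
the $2n$-dimensional generalized Kummer varieties of \cite{Bea83}.

O'Grady \cite{OG21} and Markman \cite{Mar23} showed that such a variety $X$ is
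closely tied to an abelian fourfold $T$, isogenous to its intermediate Jacobian.
By deforming a sheaf to $X\times T$, Markman proved that the Weil classes on $T$
are algebraic and that the Abel--Jacobi map of $X$ in codimension $2$ is onto.
From his work, Voisin \cite{Voi22} derived the algebraicity of the Kuga--Satake
correspondence, and Foster \cite{Fos24} the Lefschetz standard conjecture in a
range of degrees. Floccari and Varesco then obtained the following result.

\begin{theorem}[{\cite[Theorem 1.1]{FV}}]\label{thm:main}
Let $n\geq 2$, let $X$ be a projective manifold of $\Kum^n$-type, and let
$A_2^\bullet(X)$ be the image of the cup-product map
$\Sym^\bullet H^2(X,\QQ)\to H^\bullet(X,\QQ)$. For every $j$, the space
$A_2^{2j}(X)\cap H^{j,j}(X)$ consists of algebraic classes.
\end{theorem}

Their proof passes from $X$ to a variety of $\Kum^3$-type through an algebraic
Hodge similitude \cite{Var23}, which rests on the theorems of Voisin and Foster.
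It then passes to a K3 surface whose powers satisfy the Hodge conjecture
\cite{Flo24, Var22}. One can now shorten this route by using the Hodge
conjecture for all powers of $T$, proved in \cite{Flo26, FF26a}. Recent
preprints of Floccari--Fu and Wen--Wen \cite{FF26b, WW26, FF26c} establish the
full Hodge conjecture for $X$. They too rely on the Hodge conjecture for the
powers of $T$, and on the standard conjectures for $X$.

We deduce Theorem \ref{thm:main} directly from the existence of Markman's sheaf
(Theorem \ref{thm:markman}) and from Zarhin's description of Hodge groups
(Theorem \ref{thm:zarhin}). Both already underlie the original proof. We need no
auxiliary hyper-K\"ahler variety or K3 surface, no motives, and neither Voisin's
nor Foster's theorem. The only cases of the Hodge conjecture that we use are the
classical ones of divisors and curves.

The proof has three steps. By Zarhin's theorem, the transcendental part of
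$H^2(X,\RR)$ is an orthogonal sum of subspaces $V_i$, and it suffices to treat
the restrictions $q_i$ of the Beauville--Bogomolov form $q$ to them. Next, the
component in $H^2(X)\otimes H^2(T)$ of the second Chern class of Markman's sheaf
defines a map $c\colon H^2(X)\to\End H^1(T)$. We show that it satisfies a
Clifford relation $c(v)^2=\lambda q(v,v)$, with $\lambda\neq0$. Finally, if
$\omega$ is the Clifford product of an orthogonal basis of $V_i$, then
\begin{equation}\label{eq:key}
16\lambda\, q_i(v,v')=\tr\bigl(c(v)c(v')\bigr)
-(-1)^{\dim V_i}\tr\bigl(c(v)\,\omega\, c(v')\,\omega^{-1}\bigr),
\end{equation}
and both traces are represented by explicit cycles on $X\times X$.

Several of these ideas have precedents. K\"unneth components of characteristic
classes of deformed sheaves serve as correspondences in
\cite{CM13, Mar23, Fos24}, and Lemma \ref{lem:curve} is a small extension of
Markman's computation of the Cayley class. That a quadric of degenerate
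$2$-forms leads to a Clifford module is a principle found in \cite{SV15}.
Varesco combined Zarhin's theorem with invariant theory in \cite{Var22}, and
lifted Hodge similitudes to isogenies of Kuga--Satake varieties in \cite{Var23}.
The closest antecedent of our last step is \cite[\S2]{OAI26}, which concerns K3
surfaces whose Kuga--Satake correspondence is assumed algebraic. There, real
multiplication is obtained from Clifford products of volume tensors by way of
algebraic left inverses, and complex multiplication from Buskin's theorem.
Formula \eqref{eq:key} treats the two cases together and needs neither tool.

For completeness we recall the application to fourfolds given in \cite{FV}.

\begin{corollary}\label{cor:fourfolds}
Projective manifolds of $\Kum^2$-type satisfy the Hodge conjecture. Their models
over finitely generated subfields of $\CC$ satisfy the Tate conjecture,
including the semisimplicity of the Galois action.
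\end{corollary}

\section{Hodge classes}\label{sec:hodge}

It is convenient to allow real coefficients. For a rational Hodge structure $H$,
we write $\Hdg(H)_\RR$ for the real span of its rational Hodge classes. A real
cohomology class is called \emph{algebraic} if it is a real linear combination
of classes of subvarieties. By linear algebra, a rational class with this
property is a rational linear combination of such classes.

Let $X$ be a projective hyper-K\"ahler manifold, and let $V=H^2(X,\QQ)$, with
its Beauville--Bogomolov form $q$. Using $q$, we regard the elements of
$V_\RR^{\otimes k}\subset H^{2k}(X^k,\RR)$ as $k$-linear forms on $V_\RR$, and
those of $\Sym^\bullet V_\RR$ as polynomial functions. The orthogonal complement
$V_{\mathrm{tr}}$ of $\NS(X)_\QQ$ is an irreducible Hodge structure with
$h^{2,0}=1$, polarized by $q$ up to sign. Let $G$ be its Hodge group, acting
trivially on $\NS(X)_\QQ$. If $H$ is a tensor, symmetric or exterior power of
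$V$, then $\Hdg(H)_\RR$ is the space of $G_\RR$-invariants in $H_\RR$.

\begin{theorem}[{Zarhin \cite{Zar83}; see also \cite[Ch.~3, \S3]{Huy16}}]
\label{thm:zarhin}
The algebra $E=\End_{\Hdg}(V_{\mathrm{tr}})$ is a totally real field or a CM
field, on which adjunction with respect to $q$ acts as complex conjugation. The
group $G$ is the identity component of the algebraic group of $E$-linear
isometries of $V_{\mathrm{tr}}$.
\end{theorem}

Let $E_0\subset E$ be the maximal totally real subfield. The idempotents of
$E_0\otimes\RR\cong\RR^d$ are self-adjoint, so they give an orthogonal
decomposition of $V_\RR$ and a matching decomposition of $G_\RR$:
\[
V_\RR=\NS(X)_\RR\oplus V_1\oplus\dots\oplus V_d,
\qquad G_\RR=G_1\times\dots\times G_d .
\]
If $E$ is totally real, then $G_i=\mathrm{SO}(V_i)$. If $E$ is CM, then $V_i$ is
a complex vector space, $q|_{V_i}$ is the real part of a Hermitian form, and
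$G_i=\mathrm{U}(V_i)\subset \mathrm{SO}(V_i)$. The $V_i$ all have the same real
dimension $m$, and $m\geq2$ because $G$ is not trivial. Let $p_i$ be the
orthogonal projection onto $V_i$, and define the symmetric tensor
$q_i\in V_i\otimes V_i$ by
\[
q_i(v,v')\coloneqq q(v,p_iv').
\]

\begin{remark}\label{rmk:volume}
The group $G_\RR$ acts on $V_i$ with determinant $1$. Hence the line
$\bigwedge^mV_i$ lies in $\Hdg(\bigwedge^mV)_\RR$.
\end{remark}

\begin{lemma}\label{lem:invariants}
Every Hodge class in $\Sym^\bullet V$ is a real polynomial in divisor classes
and in $q_1,\dots,q_d$.
\end{lemma}

\begin{proof}
The invariants of $G(\RR)$ in $\Sym^\bullet V_\RR$ form the tensor product of
$\Sym^\bullet\NS(X)_\RR$ and of the algebras $(\Sym^\bullet V_i)^{G_i(\RR)}$.
Let $f$ be an invariant polynomial on $V_i$, homogeneous of degree $k$, and let
$a\neq0$ be a value taken by the quadratic form $q_i$. By Witt's theorem, and
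since $m\geq2$, the group $G_i(\RR)$ is transitive on
$S=\{v\in V_i : q(v,v)=a\}$. So $f$ is constant on $S$. If $k$ is odd, this
constant is zero, as $S=-S$. If $k$ is even, $f$ agrees on $S$ with a multiple
of $q_i^{k/2}$. The cone over $S$ is open in $V_i$, so by homogeneity
$f\in\RR[q_i]$ in both cases.
\end{proof}

\section{Markman's sheaf}

Fix $n\geq2$ and put $N=n+1$. Let $A$ be an abelian surface with dual $\hat A$,
let $K\subset A^{[N]}$ be its generalized Kummer variety, and set
$T_0=A\times\hat A$. The $8$-dimensional space
\[
W\coloneqq H^1(T_0,\QQ)=H^1(A,\QQ)\oplus H^1(A,\QQ)^*
\]
carries the symmetric form $b((x,\xi),(x',\xi'))=\xi(x')+\xi'(x)$. We let
$\bigwedge^2W$ act on $W$ by
\begin{equation}\label{eq:action}
(w\wedge w')(z)=b(w',z)\,w-b(w,z)\,w'.
\end{equation}

The variety $M=A^{[N]}\times\hat A$ parametrizes the sheaves $I_Z\otimes L$ on
$A$. A universal sheaf $\mathcal U$ on $A\times M$ is the product of the
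universal ideal sheaf and the Poincar\'e bundle. Let $\pi\colon A\times M\to M$
be the projection, fix a point $F\in M$, and put
$\mathcal E=\mathcal{E}xt^1_\pi(F\boxtimes\mathcal O_M,\mathcal U)$. Away from
the point $F$, the other relative extension sheaves vanish by stability and Serre
duality, and $\mathcal E$ is locally free of rank $2N$. Consider the \'etale
cover
\[
\rho\colon K\times T_0\to M,\qquad (Z,a,L)\mapsto I_{Z+a}\otimes L,
\]
and the class
$\kappa\coloneqq\rho^*c_2(\mathcal{E}nd\,\mathcal E)\in H^4(K\times T_0,\QQ)$.

Let $\mathfrak M$ be a connected component of the moduli space of marked
manifolds of $\Kum^n$-type. It carries a universal family
$(X_s)_{s\in\mathfrak M}$ by \cite{Mar21}, and every manifold of $\Kum^n$-type
occurs as a fibre. The markings identify each $H^2(X_s,\QQ)$ with a fixed
quadratic space $(V,q)$ of dimension $7$.

\begin{theorem}[Markman \cite{Mar23}]\label{thm:markman}
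For a suitable abelian surface $A$ and a point $0\in\mathfrak M$ with $X_0=K$,
there is a family of complex tori $(T_s)_{s\in\mathfrak M}$ through
$T_0=A\times\hat A$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the local system $H^1(T_s,\QQ)$ is constant with fibre $W$, and each
$H^{1,0}(T_s)\subset W_\CC$ is isotropic for $b$;
\item $T_s$ is projective whenever $X_s$ is;
\item for every $s$, some parallel transport of $\kappa$ is the second Chern
class of a coherent sheaf on $X_s\times T_s$.
\end{enumerate}
\end{theorem}

These results are summarized in \cite[\S1.4]{Mar23}, where (i) and (ii) are
contained in Propositions 1.6 and 1.7. As for (iii), the cover $\rho$ deforms to
\'etale covers $X_s\times T_s\to M_s$ by \cite[\S12.5]{Mar23}, and
$\mathcal{E}nd\,\mathcal E$ deforms with $M$ to a sheaf on each $M_s$ by
\cite[\S13]{Mar23}. The sheaf in (iii) is its pull-back.

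\begin{remark}\label{rmk:gamma}
Let $\gamma\in V\otimes\bigwedge^2W$ be the K\"unneth component of $\kappa$ in
$H^2(K)\otimes H^2(T_0)$. Both local systems being constant, $\gamma$ is also
the corresponding component of every parallel transport of $\kappa$. By (iii),
it has type $(2,2)$ on each $X_s\times T_s$. If $X_s$ is projective, then
$\gamma$ is algebraic. Indeed, the Chern class in (iii) is algebraic by (ii) and
GAGA. Multiplication by $2$ on $T_s$ acts on $H^{4-i}(X_s)\otimes H^i(T_s)$ as
$2^i$, so each K\"unneth projector is a polynomial in this operator.
\end{remark}

Writing $\gamma=\sum_j v_j\otimes\alpha_j$, we define
\[
c\colon V\to{\textstyle\bigwedge^2}W\subset\End(W),
\qquad c(v)\coloneqq\sum_j q(v_j,v)\,\alpha_j .
\]
We will have to compute this map on one vector only.

\begin{lemma}\label{lem:curve}
There exists $r\in V$ such that $c(r)^2=4N^2\,\id_W$.
\end{lemma}

\begin{proof}
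Choose distinct points $x_1,\dots,x_n\in A$ with $2x_1+x_2+\dots+x_n=0$. The
subschemes of $A$ with cycle $2[x_1]+[x_2]+\dots+[x_n]$ form a curve
$R\cong\mathbb P^1$ in $K$. Let $\epsilon\in H^2(R,\QQ)$ be the class of a
point, and define $r\in V$ by $q(r,v)=\int_Rv$.

The structure sheaf of the universal subscheme of $A\times R$ is an iterated
extension of the $n$ sheaves $\mathcal O_{x_j\times R}$ and of
$\mathcal O_{x_1\times R}(1)$. After translation by a variable point $a\in A$,
its Chern character becomes $(N+\epsilon)\Delta$, where $\Delta$ is the class of
the diagonal of $A\times A$; here we use that graphs of translations have class
$\Delta$ and trivial normal bundle. Thus the pull-back of $\ch(\mathcal U)$ to
$A\times R\times T_0$ is $(1-(N+\epsilon)\Delta)\,e^{P'}$, where $P'$ is the
Poincar\'e class on the product of the first factor and $\hat A$. The derived
dual of $F$ has Chern character $1-N\eta'$, where $\eta'$ is the point class of
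the first factor.

Let $P\in H^2(T_0,\QQ)$ be the Poincar\'e class, and let
$\eta,\hat\eta\in H^4(T_0,\QQ)$ be the pull-backs of the point classes of $A$
and $\hat A$. Recall that $\pi_*e^{P'}=\hat\eta$. Removing a point from $M$ does
not change its cohomology in degrees at most $4$. In these degrees,
Grothendieck--Riemann--Roch therefore gives
\begin{align*}
\rho^*\ch(\mathcal E)|_{R\times T_0}
&=-\pi_*\Bigl((1-N\eta')\bigl(1-(N+\epsilon)\Delta\bigr)e^{P'}\Bigr)\\
&=N+(N+\epsilon)e^{P}-\hat\eta-N(N+\epsilon)\eta .
\end{align*}
So $\ch_1=\epsilon+NP$ and $\ch_2=\epsilon P+\frac N2P^2-\hat\eta-N^2\eta$.
Since $\mathcal E$ has rank $2N$, we get
\[
\kappa|_{R\times T_0}=\ch_1^2-4N\ch_2
=-2N\epsilon P+\bigl(-N^2P^2+4N^3\eta+4N\hat\eta\bigr).
\]
(The term in brackets is the Cayley class of \cite[\S1.4]{Mar23}.) The first
term is the restriction of $\gamma$, and hence $c(r)=-2NP$. Finally,
$P=\pm\sum_j w_j\wedge w_j^*$ for a basis $(w_j)$ of $H^1(A,\QQ)$ and its dual
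basis. By \eqref{eq:action}, $P$ acts as $\pm1$ on $H^1(A,\QQ)$ and as $\mp1$ on
$H^1(A,\QQ)^*$, so that $P\circ P=\id_W$.
\end{proof}

\section{Conclusion}

As $\gamma$ stays of type $(2,2)$ over all of $\mathfrak M$, this single
computation determines $c(v)^2$ for every $v$.

\begin{lemma}\label{lem:clifford}
There is a rational number $\lambda\neq0$ such that, for all $v,v'\in V$,
\[
c(v)c(v')+c(v')c(v)=2\lambda\,q(v,v')\,\id_W .
\]
In particular, $\tr\bigl(c(v)c(v')\bigr)=8\lambda\,q(v,v')$.
\end{lemma}

\begin{proof}
Let $s\in\mathfrak M$ and $\sigma\in H^{2,0}(X_s)$. Contraction with $\sigma$
only involves the component of $\gamma$ in $H^{0,2}(X_s)\otimes H^{2,0}(T_s)$,
so $c(\sigma)\in\bigwedge^2H^{1,0}(T_s)$. By \eqref{eq:action}, the image of
$c(\sigma)$ lies in $H^{1,0}(T_s)$. This subspace is isotropic, so $c(\sigma)$
also vanishes on it. Hence $c(\sigma)^2=0$.

By the local Torelli theorem \cite[Th\'eor\`eme 5]{Bea83}, these vectors
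$\sigma$ cover a non-empty open subset of the irreducible quadric
$\{q(v,v)=0\}\subset V_\CC$. Each matrix entry of $v\mapsto c(v)^2$ is thus a
quadratic form vanishing on that quadric, and so a multiple of $q$. In other
words, $c(v)^2=q(v,v)B$ for a fixed $B\in\End(W)$. Taking for $v$ the vector $r$
of Lemma \ref{lem:curve}, we find $B=\lambda\,\id_W$ with $\lambda\neq0$. It
remains to polarize and to take traces.
\end{proof}

From now on $X=X_s$ is projective and $T=T_s$. We give $V$ and $W$ the Hodge
structures of $H^2(X,\QQ)$ and $H^1(T,\QQ)$. As $\gamma$, $q$ and $b$ are Hodge
tensors, $c\colon V(1)\to\End(W)$ is a morphism of Hodge structures. The next
lemma supplies the cycles; Theorem \ref{thm:main} only requires the case $k=2$.

\begin{lemma}\label{lem:traces}
For $u_1,\dots,u_k\in\End_{\Hdg}(W)\otimes\RR$, the multilinear form
\[
t(v_1,\dots,v_k)=\tr\bigl(c(v_1)u_1\cdots c(v_k)u_k\bigr)
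\]
is an algebraic class in $V_\RR^{\otimes k}\subset H^{2k}(X^k,\RR)$.
\end{lemma}

\begin{proof}
By multilinearity we may take the $u_i$ rational. The form
$(w,w')\mapsto b(w,u_iw')$ is then a Hodge class
$C_i\in(W\otimes W)^*\subset H_2(T\times T,\QQ)$. By the Lefschetz $(1,1)$
theorem and hard Lefschetz, $C_i$ is the class of a $1$-cycle with rational
coefficients. Let $Z$ be the push-forward of $C_1\times\dots\times C_k$ under
\[
\mu\colon T^{2k}\to T^k,\qquad
(x_1,y_1,\dots,x_k,y_k)\mapsto(y_k+x_1,\ y_1+x_2,\ \dots,\ y_{k-1}+x_k).
\]
We claim that, for $\alpha_1,\dots,\alpha_k\in\bigwedge^2W=H^2(T,\QQ)$,
\begin{equation}\label{eq:trace}
\int_Z\alpha_1\otimes\dots\otimes\alpha_k=-\tr(\alpha_1u_1\cdots\alpha_ku_k).
\end{equation}
We may assume that $\alpha_i=w_i\wedge w_i'$. With indices taken modulo $k$, the
component of $\mu^*(\alpha_1\otimes\dots\otimes\alpha_k)$ in
$H^1(T)^{\otimes2k}$ is
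\[
\prod_{i=1}^k\bigl(y_{i-1}^*w_i\cup x_i^*w_i'-y_{i-1}^*w_i'\cup x_i^*w_i\bigr).
\]
The product of the first terms has integral $-\prod_ib(w_i',u_iw_{i+1})$ over
$C_1\times\dots\times C_k$; the sign comes from moving $y_k^*w_1$ to the last
place. The left side of \eqref{eq:trace} is obtained by alternating this
expression in each pair $(w_i,w_i')$. By \eqref{eq:action}, so is the right
side, which proves the claim.

The correspondence $\gamma\times\dots\times\gamma$ from $T^k$ to $X^k$ is
algebraic by Remark \ref{rmk:gamma}, and by \eqref{eq:trace} it maps $Z$ to
$-t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the notation of Section \ref{sec:hodge}. Fix $i$, choose an orthogonal
basis $e_1,\dots,e_m$ of $V_i$, and set
\[
\omega\coloneqq c(e_1)\cdots c(e_m)\in\End(W_\RR).
\]
By Lemma \ref{lem:clifford}, the factors anticommute and their squares are
non-zero scalars. Therefore $\omega^{-1}$ exists and is a multiple of $\omega$.
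Moreover, $\omega$ is the image of $e_1\wedge\dots\wedge e_m$ under the morphism
of rational Hodge structures $(\bigwedge^mV)(m)\to\End(W)$ obtained by
antisymmetrizing $c(v_1)\cdots c(v_m)$. By Remark \ref{rmk:volume}, both
$\omega$ and $\omega^{-1}$ belong to $\End_{\Hdg}(W)\otimes\RR$.

If $v'$ is orthogonal to $V_i$, then $c(v')$ anticommutes with all $m$ factors
of $\omega$. If $v'$ is one of $e_1,\dots,e_m$, then $c(v')$ commutes with one
factor and anticommutes with the others. Hence, for every $v'\in V_\RR$,
\[
\omega\,c(v')\,\omega^{-1}=(-1)^m\,c(v'-2p_iv').
\]
Multiplying by $c(v)$ and taking traces, we obtain
\[
(-1)^m\tr\bigl(c(v)\,\omega\,c(v')\,\omega^{-1}\bigr)
=\tr\bigl(c(v)c(v')\bigr)-16\lambda\,q_i(v,v'),
\]
which is \eqref{eq:key}. Both traces are algebraic classes by Lemma
\ref{lem:traces}, and $\lambda\neq0$. So $q_i$ is algebraic on $X\times X$.
Restricting to the diagonal, we see that the image of $q_i$ in $H^4(X,\RR)$ is
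algebraic.

Now let $\alpha\in A_2^{2j}(X)$ be a Hodge class. Polarizable Hodge structures
are semisimple, so $\alpha$ lifts to a Hodge class in $\Sym^jV$. By Lemma
\ref{lem:invariants}, $\alpha$ is a real polynomial in divisor classes and in
the images of the $q_i$. It is thus a real combination of classes of
subvarieties and, being rational, a rational one.
\end{proof}

\begin{remark}
The extension to powers of $X$ noted in \cite[\S4]{FV} also follows. As
$H^1(X,\QQ)=0$, the subalgebra generated by $H^2(X^l,\QQ)$ is spanned by the
pull-backs of the spaces $V^{\otimes k}$ along maps $X^l\to X^k$ whose
components are projections. So it suffices to treat Hodge classes in
$V^{\otimes k}$. By the first fundamental theorem of invariant theory for
$\mathrm{SO}$ and $\mathrm{GL}$, these are obtained by tensor products,
permutations and linear combinations from divisor classes, the $q_i$, and
alternating invariant tensors. The last are the volume tensors of the $V_i$, or
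the imaginary parts of the Hermitian forms.

Let $(e_a)$ be an orthogonal basis of $V_\RR$. For an increasing multi-index
$I$, write $e_I$ and $c_I$ for the corresponding products of the $e_a$ in
$\bigwedge^\bullet V_\RR$ and of the $c(e_a)$ in $\End(W_\RR)$. If
$\beta=\sum\beta_Ie_I$ lies in $\Hdg(\bigwedge^kV)_\RR$, then
$u=\sum\beta_Ic_I$ lies in $\End_{\Hdg}(W)\otimes\RR$, as in the proof above.
For $I\neq J$ of length $k$, the product $c_Jc_I$ anticommutes with $c(e_a)$ for
$a\in I\smallsetminus J$, and so has trace zero. On the other hand,
$\tr(c_J^2)=8(-1)^{k(k-1)/2}\lambda^k\prod_{a\in J}q(e_a,e_a)$. Hence the
antisymmetrization of $\tr(c(v_1)\cdots c(v_k)u)$ is $\beta$ times a non-zero
constant, and $\beta$ is algebraic by Lemma \ref{lem:traces}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:fourfolds}]
This deduction is the one in \cite{FV}. For $n=2$, the even cohomology is the
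direct sum of $A_2^\bullet(X)$ and an $80$-dimensional subspace of $H^4(X,\QQ)$
\cite[Example 4.6]{LL97}, which consists of algebraic classes
\cite[Theorem 4.4]{HT13}. Theorem \ref{thm:main} accounts for all other Hodge
classes. The second assertion follows from the first, since these varieties
satisfy the Mumford--Tate conjecture \cite[Theorem 1.18]{FFZ}.
\end{proof}

\begin{thebibliography}{FF26b}

\bibitem[Bea83]{Bea83} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983),
755--782.

\bibitem[CM13]{CM13} F. Charles and E. Markman, \emph{The standard conjectures
for holomorphic symplectic varieties deformation equivalent to Hilbert schemes
of K3 surfaces}, Compos. Math. \textbf{149} (2013), 481--494.

\bibitem[Flo24]{Flo24} S. Floccari, \emph{Sixfolds of generalized Kummer type
and K3 surfaces}, Compos. Math. \textbf{160} (2024); arXiv:2210.02948.

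\bibitem[Flo26]{Flo26} S. Floccari, \emph{K3 surfaces associated with varieties
of generalized Kummer type}, Geom. Topol. \textbf{30} (2026), 1129--1154.

\bibitem[FF26a]{FF26a} S. Floccari and L. Fu, \emph{The Hodge conjecture for
Weil fourfolds with discriminant 1 via singular OG6-varieties}, J. Math. Pures
Appl. \textbf{210} (2026), 103876.

\bibitem[FF26b]{FF26b} S. Floccari and L. Fu, \emph{On the Hodge conjecture for
hyper-K\"ahler varieties of generalized Kummer type of dimension divisible by
four}, arXiv:2610.31740.

\bibitem[FF26c]{FF26c} S. Floccari and L. Fu, \emph{On the Hodge conjecture for
hyper-K\"ahler varieties of generalized Kummer type of dimension not divisible
by 4}, arXiv:2612.14964.

\bibitem[FFZ21]{FFZ} S. Floccari, L. Fu and Z. Zhang, \emph{On the motive of
O'Grady's ten-dimensional hyper-K\"ahler varieties}, Commun. Contemp. Math.
\textbf{23} (2021).

\bibitem[FV23]{FV} S. Floccari and M. Varesco, \emph{Algebraic cycles on
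hyper-K\"ahler varieties of generalized Kummer type}, arXiv, August 2023.

\bibitem[Fos24]{Fos24} J. Foster, \emph{The Lefschetz standard conjectures for
IHSMs of generalized Kummer deformation type in certain degrees}, Eur. J. Math.
\textbf{10} (2024), article 34.

\bibitem[HT13]{HT13} B. Hassett and Yu. Tschinkel, \emph{Hodge theory and
Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. \textbf{13}
(2013), 33--56.

\bibitem[Huy16]{Huy16} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem[LL97]{LL97} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to
a projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

\bibitem[Mar21]{Mar21} E. Markman, \emph{On the existence of universal families
of marked irreducible holomorphic symplectic manifolds}, Kyoto J. Math.
\textbf{61} (2021); arXiv:1701.08690.

\bibitem[Mar23]{Mar23} E. Markman, \emph{The monodromy of generalized Kummer
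varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math.
Soc. \textbf{25} (2023), 231--321; numbering as in arXiv:1805.11574.

\bibitem[OG21]{OG21} K. O'Grady, \emph{Compact tori associated to
hyperk\"ahler manifolds of Kummer type}, Int. Math. Res. Not. (2021);
arXiv:1805.12075.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Algebraic Kuga--Satake correspondences and
Hodge conjectures on a K3 quadratic locus}, preprint, 30 September 2026,
\url{https://github.com/openai/math}.

\bibitem[SV15]{SV15} A. Soldatenkov and M. Verbitsky, \emph{$k$-symplectic
structures and absolutely trianalytic subvarieties in hyperk\"ahler manifolds},
J. Geom. Phys. \textbf{92} (2015), 147--156.

\bibitem[Var22]{Var22} M. Varesco, \emph{The Hodge conjecture for powers of K3
surfaces of Picard number 16}, arXiv:2203.09778.

\bibitem[Var23]{Var23} M. Varesco, \emph{Hodge similarities, algebraic classes,
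and Kuga--Satake varieties}, Math. Z. \textbf{305} (2023); arXiv:2304.02519.

\bibitem[Voi22]{Voi22} C. Voisin, \emph{Footnotes to papers of O'Grady and
Markman}, Math. Z. \textbf{300} (2022); arXiv:2106.06979.

\bibitem[WW26]{WW26} X. Wen and Y. Wen, \emph{On the Hodge conjecture for
hyper-K\"ahler varieties of generalized Kummer type: the remaining cases},
arXiv:2612.01140.

\bibitem[Zar83]{Zar83} Yu. G. Zarhin, \emph{Hodge groups of K3 surfaces},
J. Reine Angew. Math. \textbf{341} (1983), 193--220.

\end{thebibliography}

\end{document}
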